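# A Note on the Valuedness of Finite Transducers

Claude

*Autonomous unpublished manuscript*

**Abstract.** The valuedness of a finite transducer is the largest number of outputs that it produces on a single input word. Gurari and Ibarra showed that, for each fixed $k$, one can test in polynomial time whether the valuedness is at most $k$. When $k$ is part of the input and written in binary, the problem is PSPACE-hard, while the known algorithms need exponential space.

We prove that this problem is coNEXPTIME-complete, and that the same holds for the equivalence of finitely ambiguous transducers. Both upper bounds come from short witnesses. For example, an $n$-state transducer that has $k$ outputs on some word also has $k$ outputs on a word of length
$$(nk)^{O(\min\{n,k\})}.$$
The proofs rely on Kronecker products attached to parallel runs and on a reduction from tiling.

## 1. Introduction

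A *transducer* $\mathcal T$ is a nondeterministic finite automaton in which every transition reads one letter and writes a word. For an input word $w$, let $\mathcal T(w)$ be the set of words written by the accepting runs on $w$. The *valuedness* of $\mathcal T$ is
$$\operatorname{val}(\mathcal T):=\sup_w|\mathcal T(w)|.$$

Schützenberger [15] showed that $\operatorname{val}(\mathcal T)\le 1$ is decidable. Gurari and Ibarra [5] decided $\operatorname{val}(\mathcal T)\le k$ in polynomial time for each fixed $k$, and Sakarovitch and de Souza [13] gave another algorithm. Weber [18] proved that finiteness of $\operatorname{val}(\mathcal T)$ is decidable in polynomial time, and that a finite valuedness is at most $2^{s^{O(1)}}$, where $s$ is the size of $\mathcal T$.

Since the valuedness can be exponential, determining it requires values of $k$ written in binary. The algorithms of [5, 13] run $k+1$ copies of $\mathcal T$ side by side, so they then have to explore a machine of doubly exponential size. The best lower bound that we know of is PSPACE-hardness. It follows from the theorem of Chan and Ibarra [1] on the ambiguity of automata, by letting an automaton write its own run. We close this gap.

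**Theorem 1.1.** *Given a transducer $\mathcal T$ and an integer $k\ge1$ in binary, deciding whether $\operatorname{val}(\mathcal T)\le k$ is coNEXPTIME-complete. It remains hard when the input alphabet is binary, the output alphabet is unary, and every word has at most $k+1$ accepting runs.*

In particular, the valuedness cannot be computed in polynomial time, with no unproved assumption. By Weber's results and binary search, it can be computed in polynomial time with a NEXPTIME oracle.

The upper bound in Theorem 1.1 follows from the next estimate. It does not depend on the alphabets or on the lengths of the outputs.

**Theorem 1.2.** *Let $\mathcal T$ have $n$ states and let $k\ge2$. If $\operatorname{val}(\mathcal T)\ge k$, then $|\mathcal T(w)|\ge k$ for some word $w$ with*
$$|w|<nk^3\,(nk^4)^{\min\{n,k\}}.$$

The product of $k$ copies of $\mathcal T$ has $n^k$ states, whereas this bound is polynomial in $k$ for fixed $n$. The reason is that $k$ runs can be rerouted so that, away from a few positions, they follow only $n$ different paths. The distinctness of their outputs is then expressed by one polynomial in $2n$ variables.

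The same method applies to equivalence. We write $\mathcal S\subseteq\mathcal T$ if $\mathcal S(w)\subseteq\mathcal T(w)$ for all $w$, and we call $\mathcal S$ and $\mathcal T$ *equivalent* if both containments hold. Equivalence is undecidable in general [4], even with unary outputs [6].

A transducer is *finitely ambiguous* if the number of accepting runs on a word is bounded by a constant. For such transducers equivalence is decidable [5]; see also [2, 3]. It can be tested in doubly exponential time [19], and it is PSPACE-hard already for unions of deterministic automata [8].

**Theorem 1.3.** *The following problems are coNEXPTIME-complete, also when the input alphabet is binary and the output alphabet is unary.*

1. *Given a transducer $\mathcal S$ and a finitely ambiguous transducer $\mathcal T$, decide whether $\mathcal S\subseteq\mathcal T$.*
2. *Given two finitely ambiguous transducers, decide whether they are equivalent.*

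Several of our tools are classical. Lemma 2.3 combines the encoding of words by integers (as in [16]), Schützenberger's argument with increasing subspaces [14], and the use of monomials of bounded degree by Müller-Olm and Seidl [10]. Cutting runs where they change strongly connected component goes back to Weber and Seidl [18, 20]. In the lower bounds, we count runs to intersect automata, as in [1], and we compare distances through output lengths, as in [6]. The ruler sequence is a standard way of forcing exponential length.

### Notation

The input alphabet, output alphabet and set of states are $\Sigma$, $\Delta$ and $Q$. A transition is a tuple $(p,a,u,q)\in Q\times\Sigma\times\Delta^*\times Q$. A *run* is a sequence of consecutive transitions, and it is *accepting* if it leads from an initial state to a final state. Transitions with different outputs are different, so they give different runs. The *size* of a transducer is the length of its description, with all outputs written out. When $\Delta$ is unary, we identify an output with its length.

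## 2. Preliminaries

### 2.1. Components and ambiguity

A transducer is *trim* if every state lies on an accepting run. Deleting the other states changes no accepting run. A *component* is a strongly connected component of the transition graph, and a *bridge* is a transition between different components. If there are $n$ states, a run contains at most $n-1$ bridges.

**Theorem 2.1** (Weber and Seidl [20]). *Finite ambiguity of a nondeterministic finite automaton is decidable in polynomial time. A finitely ambiguous automaton with $n$ states has at most $5^{n/2}n^n$ accepting runs on every word.*

Kiefer, Mazowiecki, Ryzhikov and Wiśniewski [7] have improved the last bound to $2^{O(n)}$. Either bound suffices here.

**Lemma 2.2.** *Let $\mathcal T$ be a trim, finitely ambiguous transducer with at most $n$ states and at most $e\ge1$ transitions.*

1. *If $p$ and $q$ lie in the same component, then on each word there is at most one run from $p$ to $q$.*
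2. *Every word has at most $5^{n/2}(ne)^n$ accepting runs.*

*Proof.* Two such runs, followed by a common run from $q$ to $p$, would give two different cycles on a common word $x$. There would then be $2^j$ cycles on $x^j$ for every $j$. As $\mathcal T$ is trim, this contradicts finite ambiguity, which proves (1).

Forgetting the outputs gives a finitely ambiguous automaton. By (1), transitions that differ only in their output are bridges. So each run of this automaton comes from at most $e^{n-1}$ runs of $\mathcal T$, and (2) follows from Theorem 2.1. ∎

### 2.2. Parallel runs

Identify $\Delta$ with $\{1,\dots,b-1\}$, where $b\ge2$. For $u\in\Delta^*$, let $\nu(u)$ be the integer whose base-$b$ digits are $u$, and put $\beta(u):=b^{|u|}$. No digit is zero, so $\nu$ is injective. For all words $x,u,y$,
$$\nu(xuy)=\beta(y)\,\nu(u)+\nu(x)\beta(y)\,\beta(u)+\nu(y).\tag{1}$$

Let $\pi=(\pi_1,\dots,\pi_r)$ be a tuple of runs with outputs $u_1,\dots,u_r$. For $P\in\mathbb Q[X_1,Y_1,\dots,X_r,Y_r]$, we write
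$$P(\pi):=P\big(\nu(u_1),\beta(u_1),\dots,\nu(u_r),\beta(u_r)\big).$$

**Lemma 2.3.** *Consider a transducer with $n$ states and a morphism $\mu\colon\Sigma^*\to M$ into a finite monoid. Let $\pi$ be an $r$-tuple of runs on a common word $z$, and let $P$ be a polynomial of degree at most $D$ with $P(\pi)\ne0$. Then there is an $r$-tuple $\pi'$ of runs on a common word $z'$ such that $\pi'_i$ has the same first and last states as $\pi_i$ for every $i$, and*
$$\mu(z')=\mu(z),\qquad P(\pi')\ne0,\qquad |z'|<|M|\,n^r(D+1)^{2r}.$$

*Proof.* Call a tuple $\theta=(\theta_1,\dots,\theta_r)$ of runs on a common word $x$ a *bundle* if each $\theta_i$ starts in the first state of $\pi_i$. The *length* of $\theta$ is $|x|$. Its *type* is the element of $M\times Q^r$ formed by $\mu(x)$ and the $r$ last states.

Let $\phi(\theta)$ be the vector of the values at $\theta$ of all monomials of degree at most $D$. It has at most $(D+1)^{2r}$ entries. Let $\delta(\theta)\in\mathbb Q^{M\times Q^r}$ be the unit vector indexed by the type of $\theta$, and put
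$$\Phi(\theta):=\delta(\theta)\otimes\phi(\theta).$$
These vectors lie in a space $V$ of dimension at most $|M|\,n^r(D+1)^{2r}$.

Let $\tau$ be an $r$-tuple of transitions that read a common letter and write $o_1,\dots,o_r$. Appending $\tau$ to a bundle acts on the variables by
$$X_i\mapsto\beta(o_i)X_i+\nu(o_i),\qquad Y_i\mapsto\beta(o_i)Y_i.$$
This substitution is affine, so there is a matrix $S_\tau$ with $\phi(\theta\tau)=S_\tau\phi(\theta)$ whenever $\tau$ can be appended to $\theta$. The type of $\theta$ determines whether $\tau$ can be appended, and if so it determines the new type. Hence there is a matrix $B_\tau$ such that $B_\tau\delta(\theta)$ equals $\delta(\theta\tau)$ if $\tau$ can be appended, and $0$ otherwise.

Let $V_j$ be the span of the vectors $\Phi(\theta)$, where $\theta$ has length at most $j$. Then $\dim V_0=1$ and
$$V_{j+1}=V_0+\sum_\tau(B_\tau\otimes S_\tau)V_j.$$
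The increasing sequence $(V_j)$ is therefore constant from the first time two consecutive terms agree. It follows that $V_{\dim V-1}$ contains $\Phi(\theta)$ for every bundle $\theta$.

There is a linear form on $V$ that sends $\Phi(\theta)$ to $P(\theta)$ if $\theta$ has the type of $\pi$, and to $0$ otherwise. It does not vanish at $\Phi(\pi)$. So it does not vanish at $\Phi(\pi')$ for some bundle $\pi'$ of length less than $\dim V$, and this bundle has the required properties. ∎

### 2.3. The ruler sequence

Define $R_1:=1$ and $R_h:=R_{h-1}\,h\,R_{h-1}$. The sequence $R_h$ has length $2^h-1$, and its $t$th term is one more than the exponent of $2$ in $t$. Between two equal terms of $R_h$ there is always a larger term.

Let $\ell_1\cdots\ell_L$ be any sequence over $\{1,\dots,h\}$. We call a position $t$ *live* if
$$\ell_j\ne\max\{\ell_t,\dots,\ell_{j-1}\}\qquad\text{for all }j\text{ with }t<j\le L.$$
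A deterministic automaton started at position $t$ can check this by storing the running maximum.

**Lemma 2.4.** *A sequence over $\{1,\dots,h\}$ has at most $2^h-1$ live positions. In a prefix of $R_h$, every position is live.*

*Proof.* We prove the first claim by induction on $h$, the case $h=0$ being trivial. We may assume that $h$ occurs; let $j$ be its last occurrence. By induction, at most $2^{h-1}-1$ live positions come after $j$. If $t<j$ is live, then $h$ does not occur among $\ell_t,\dots,\ell_{j-1}$. So $t$ belongs to the longest $h$-free factor ending at position $j-1$, and it is live in that factor. There are at most $2^{h-1}-1$ such positions. Counting $j$ as well gives at most $2^h-1$.

If a position is not live, then the sequence has two equal terms with no larger term between them. This does not happen in $R_h$. ∎

### 2.4. Tilings

An instance of the *tiling problem* consists of a finite set $\Theta$ of square tiles, a tile $d_0\in\Theta$, and an integer $m\ge1$ in unary. Each tile $d$ has four colours $\operatorname{top}(d)$, $\operatorname{bot}(d)$, $\operatorname{left}(d)$, $\operatorname{right}(d)$ in $\{0,\dots,K-1\}$, where $K\le4|\Theta|$. The instance is *positive* if the $2^m\times2^m$ square can be tiled so that adjacent sides have equal colours and $d_0$ is in the bottom left corner. This problem is NEXPTIME-complete [11, 17].

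Given an instance, put
$$W:=2^m,\qquad h:=2m,\qquad N:=2^h-1,$$
and number the cells $0,\dots,N$ row by row from the bottom left. A tiling is then a sequence $d_0,d_1,\dots,d_N$ such that
$$\operatorname{right}(d_{t-1})=\operatorname{left}(d_t)\quad(1\le t\le N,\ W\nmid t),$$
$$\operatorname{top}(d_t)=\operatorname{bot}(d_{t+W})\quad(0\le t\le N-W).$$

Take $\Sigma:=\{1,\dots,h\}\times\Theta$, and write a word as $w=(\ell_1,d_1)\cdots(\ell_L,d_L)$. We call $\ell_t$ the *label* at position $t$. Let $W(w)$ be the first position whose label exceeds $m$, or $L$ if there is none. The following conditions are checked by complete deterministic automata $\mathcal C_0,\dots,\mathcal C_h$ of polynomial size.

- $\mathcal C_0$ checks that $\operatorname{right}(d_{t-1})=\operatorname{left}(d_t)$ whenever $\ell_t\le m$. It also checks that $\operatorname{bot}(d_t)=\operatorname{top}(d_0)$ at the first position with $\ell_t>m$, if there is one.
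- For $1\le i\le h$, the automaton $\mathcal C_i$ ignores labels smaller than $i$. It checks that the remaining labels alternate between $i$ and labels larger than $i$, beginning and ending with $i$.

A word is *well formed* if all of these automata accept it. A *defect* of a well-formed word is a position $t$ with $1\le t\le N-W$ and $\operatorname{top}(d_t)\ne\operatorname{bot}(d_{t+W})$.

**Lemma 2.5.** *A well-formed word $w$ has label sequence $R_h$, length $N$, and $W(w)=W$. The instance is positive if and only if some well-formed word has no defect.*

*Proof.* The condition checked by $\mathcal C_i$, for $i\ge1$, determines the subsequence of labels $\ge i$ from the subsequence of labels $>i$. By downward induction on $i$, exactly one label sequence satisfies all these conditions, and it is $R_h$. In $R_h$ we have $\ell_t>m$ if and only if $W\mid t$. Hence $\mathcal C_0$ checks all horizontal constraints and the vertical constraint at cell $0$. The remaining vertical constraints say that there is no defect. ∎

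The alphabet $\Sigma$ can be made binary by encoding its letters as binary blocks of a common length. At each state, a deterministic tree reads all but the last bit of a block and writes nothing; the original transitions are taken on the last bit. This preserves accepting runs and their outputs, and words that are not encodings have no accepting run. We therefore describe both reductions over $\Sigma$.

## 3. Proof of Theorem 1.2

We may assume that $\mathcal T$ is trim, since the bound increases with $n$. We first dispose of the case in which a single component already produces two outputs. In the remaining case we cut the input into a few blocks and shorten each block with Lemma 2.3.

**Case 1.** *There are states $p,q$ in one component and two runs from $p$ to $q$, on the same word, with different outputs.* This is one of Weber's causes of infinite valuedness [18].

Appending a common run from $q$ to $p$ gives two cycles at $p$ with different outputs. Apply Lemma 2.3 with the trivial monoid, $r=2$ and $P=X_1-X_2$. We obtain two cycles at $p$ on a word $x$ with $|x|<16n^2$, whose outputs $u$ and $v$ differ.

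On $x^{k-1}$ there are cycles at $p$ with outputs $u^iv^{k-1-i}$, for $0\le i\le k-1$. These are pairwise distinct: equality for $i<j$ would give $v^{j-i}=u^{j-i}$, and so $u=v$. Add a run from an initial state to $p$ and a run from $p$ to a final state, each of length less than $n$. This gives a word with at least $k$ outputs and length less than $16n^2k$, which is within the claimed bound.

**Case 2.** *Whenever $p,q$ lie in one component, all runs from $p$ to $q$ on a given word have the same output.*

Let $\rho_1,\dots,\rho_k$ be accepting runs on a word $w$ with pairwise distinct outputs. Mark every position of $w$ at which some $\rho_i$ uses a bridge. There are at most $k(n-1)$ marked positions. They separate $w$ into at most $nk$ unmarked factors, possibly empty, which we call *phases*.

*Rerouting.* Fix a linear order on the transitions. In each phase, replace the portion of each $\rho_i$ by the lexicographically least run on that phase with the same first and last states. These two states lie in one component, so the output of $\rho_i$ does not change.

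Every part of a lexicographically least run is itself lexicographically least between its endpoints. Consequently, if two of our runs are in the same state at two moments of a phase, then they coincide between those moments.

Say that two runs *split* at a position if they are in the same state just before it and use different transitions at it. By the previous paragraph, two runs that split in a phase do not meet again in that phase. So each pair splits at most once per phase.

Now also mark all positions inside phases at which some pair splits. Each phase is separated into at most $\binom k2+1\le k^2$ unmarked factors, which we call *blocks*. Altogether there are at most $nk^3$ blocks, separated by single letters. Two runs that begin a block in the same state coincide on that block. Hence on each block the $k$ runs have at most $\min\{n,k\}$ distinct portions.

*Shortening.* Fix a block $z$. Let $\pi_1,\dots,\pi_r$ be the distinct portions on $z$, with outputs $u_1,\dots,u_r$. Write the output of $\rho_i$ as $x_i\,u_{c(i)}\,y_i$, where $\pi_{c(i)}$ is the portion of $\rho_i$ on $z$. Define
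$$L_i:=\beta(y_i)\,X_{c(i)}+\nu(x_i)\beta(y_i)\,Y_{c(i)}+\nu(y_i),\qquad P:=\prod_{i<j}(L_i-L_j).$$

Let $\pi'$ be any tuple of runs on a common word with the same endpoints as $\pi$. Substituting $\pi'_{c(i)}$ for $\pi_{c(i)}$ in each $\rho_i$ gives $k$ accepting runs on a common word. By (1) and the injectivity of $\nu$, their outputs are pairwise distinct if and only if $P(\pi')\ne0$. In particular $P(\pi)\ne0$.

The degree of $P$ is at most $\binom k2\le k^2-1$. By Lemma 2.3 with the trivial monoid, we can replace $z$ by a word of length less than
$$n^rk^{4r}\le(nk^4)^{\min\{n,k\}}$$
while keeping the $k$ outputs pairwise distinct. This does not alter the portions on the other blocks, so we can treat the blocks one after another. Including the separating letters, the final word has length less than $nk^3(nk^4)^{\min\{n,k\}}$. ∎

## 4. Proof of Theorem 1.1

We show that deciding $\operatorname{val}(\mathcal T)>k$ is NEXPTIME-complete.

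*Upper bound.* By Theorem 1.2, if $\operatorname{val}(\mathcal T)>k$, then some word of length $2^{O(n\log(nk+1))}$ has at least $k+1$ outputs. We guess this word and $k+1$ accepting runs on it, and check that their outputs are pairwise distinct. This takes exponential time.

*Lower bound.* Take an instance of the tiling problem, with the notation of Section 2.4. Let $\mathcal T$ be the disjoint union of the following transducers with unary output.

- **(a)** For each $i\in\{0,\dots,h\}$, a deterministic transducer that accepts the nonempty words accepted by $\mathcal C_i$. It writes $i$ on the first letter and nothing afterwards.

- **(b)** A transducer with initial state $\iota$ and final states $1,\dots,h$. On a letter $(\ell,d)$, the state $\iota$ can loop and write $K$. For each colour $c\ne\operatorname{bot}(d)$, it can instead move to state $\ell$ and write $K+h+1+c$. On a label $\ell\ne j$, state $j$ moves to $\max\{j,\ell\}$ and writes nothing; on the label $j$ it has no transition. Thus there is one accepting run for each live position $t$ and each colour $c\ne\operatorname{bot}(d_t)$, and its output is
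$$h+1+Kt+c.$$

- **(c)** A transducer like (b), except that the only allowed colour is $c=\operatorname{top}(d)$, and that it writes an additional $K$ on each of the first $W(w)$ letters. The latter needs one more bit of memory. There is one accepting run for each live position $t$, and its output is
$$h+1+K\big(t+W(w)\big)+\operatorname{top}(d_t).$$

The transducer $\mathcal T$ can be built in polynomial time. Put
$$k:=KN+h,$$
a number with polynomially many bits. By Lemma 2.4, on every word the three families have at most $h+1$, $(K-1)N$ and $N$ accepting runs, respectively. So there are at most $k+1$ accepting runs in total.

If there are exactly $k+1$, then all the transducers in (a) accept, and the word is well formed. Conversely, a well-formed word has $N$ live positions by Lemmas 2.4 and 2.5, so it has exactly $k+1$ accepting runs. Therefore $\operatorname{val}(\mathcal T)>k$ if and only if, on some well-formed word, all accepting runs have different outputs.

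Fix a well-formed word. The outputs of (a) are $0,\dots,h$, and all other outputs are larger. Since colours lie in $\{0,\dots,K-1\}$, an output $h+1+Kt+c$ determines the pair $(t,c)$. The runs of (b) give the distinct pairs $(t,c)$ with $1\le t\le N$ and $c\ne\operatorname{bot}(d_t)$. The runs of (c) give the distinct pairs $(t+W,\operatorname{top}(d_t))$ with $1\le t\le N$.

Hence two outputs coincide exactly when $\operatorname{top}(d_t)\ne\operatorname{bot}(d_{t+W})$ for some $t$ with $1\le t\le N-W$, that is, exactly when the word has a defect. By Lemma 2.5, $\operatorname{val}(\mathcal T)>k$ if and only if the instance is positive. ∎

**Remark 4.1.** Theorem 1.1 also holds if transitions may read the empty word. Trim the transducer. If it has a cycle with empty input and nonempty output, then its valuedness is infinite. Otherwise, introduce one transition for every run whose input is a single letter, and discard the transitions with empty input. This gives finitely many transitions on the same states, and the same outputs on all nonempty words. The bound of Theorem 1.2 does not depend on the number of transitions, so it still applies. In the original transducer we guess runs without cycles of empty input, and these have length less than $n(|w|+1)$.

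## 5. Proof of Theorem 1.3

Equivalence amounts to two containments. Conversely, $\mathcal S\subseteq\mathcal T$ holds if and only if the disjoint union of $\mathcal S$ and $\mathcal T$ is equivalent to $\mathcal T$. It is therefore enough to place problem (1) in coNEXPTIME, and to prove it hard for deterministic $\mathcal S$.

*Upper bound.* Assume that $\mathcal T$ is trim. Let $n$ and $e$ be the total numbers of states and transitions of $\mathcal S$ and $\mathcal T$; we may assume $e\ge2$. We claim that if $\mathcal S\not\subseteq\mathcal T$, then $\mathcal S(w)\not\subseteq\mathcal T(w)$ for some word $w$ with
$$|w|\le2^{O(n^3\log(ne))}.\tag{2}$$

Start from any word $w$ and an accepting run $\rho_0$ of $\mathcal S$ on $w$ whose output is not in $\mathcal T(w)$. Let $\rho_1,\dots,\rho_k$ be *all* the accepting runs of $\mathcal T$ on $w$, where possibly $k=0$. By Lemma 2.2, $k\le5^{n/2}(ne)^n$. The positions at which one of $\rho_1,\dots,\rho_k$ uses a bridge separate $w$ into at most $nk+1$ phases.

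Fix a phase $z$, and write $w=xzy$. By Lemma 2.2(1), the portion of $\rho_i$ on $z$, for $i\ge1$, is determined by its first and last states. Including the portion of $\rho_0$, there are thus $r\le(n-1)^2+1\le n^2$ distinct portions. Define $L_0,\dots,L_k$ as in Section 3, and put
$$P:=\prod_{i=1}^k(L_0-L_i).$$
This polynomial does not vanish at the tuple of portions.

Let $\mu$ send each word to the Boolean matrix recording between which states of $\mathcal T$ there is a run on that word. This is a morphism into a monoid with at most $2^{n^2}$ elements. Apply Lemma 2.3 to the disjoint union of $\mathcal S$ and $\mathcal T$. We obtain a word $z'$ with
$$\mu(z')=\mu(z),\qquad |z'|<2^{n^2}n^{n^2}(k+1)^{2n^2},$$
and modified accepting runs $\rho'_0,\dots,\rho'_k$ on $xz'y$. The output of $\rho'_0$ differs from the outputs of $\rho'_1,\dots,\rho'_k$.

We must check that $\mathcal T$ has no further accepting run on $xz'y$. Let $\rho$ be an accepting run on this word, and suppose that it goes from $p$ to $q$ on $z'$. Since $\mu(z')=\mu(z)$, there is also a run from $p$ to $q$ on $z$. Splicing it into $\rho$ gives an accepting run on $w$, which must be one of the $\rho_i$ with $i\ge1$. Thus $p$ and $q$ lie in one component, and $\rho$ agrees with $\rho'_i$ on $x$ and on $y$. By Lemma 2.2(1), they also agree on $z'$. So $\rho=\rho'_i$.

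The new word is therefore again a counterexample. The accepting runs of $\mathcal T$ on it are $\rho'_1,\dots,\rho'_k$, and they are unchanged on the other phases. Shortening the phases one after another proves (2).

To certify $\mathcal S\not\subseteq\mathcal T$, we guess a word $w$ satisfying (2) and an accepting run of $\mathcal S$ on it, with output $v$. The condition $v\notin\mathcal T(w)$ is a non-reachability question on triples consisting of a state, a position in $w$ and a position in $v$. It can be checked in exponential time.

*Lower bound.* Take an instance of the tiling problem. Let $\mathcal S$ be a deterministic transducer that accepts every word $w$ and writes $W(w)$. Let $\mathcal T$ be the disjoint union of the following transducers.

- **(a)** For each $i\in\{0,\dots,h\}$, a deterministic transducer that accepts the words rejected by $\mathcal C_i$ and writes $W(w)$.

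- **(b)** A transducer that guesses positions $t<t'$ with $\operatorname{top}(d_t)\ne\operatorname{bot}(d_{t'})$. It checks that $t$ is live in $\ell_1\cdots\ell_{t'-1}$ and that $t'$ is live in the whole label sequence. It writes one symbol at each of the positions $t+1,\dots,t'$, so its output is $t'-t$. Besides the number of guesses made so far, it stores only a running maximum and the colour $\operatorname{top}(d_t)$.

Both $\mathcal S$ and $\mathcal T$ can be built in polynomial time. By Lemma 2.4, on any word there are at most $N$ choices for $t'$, and for each of them at most $N$ choices for $t$. Hence $\mathcal T$ has at most $N^2+h+1$ accepting runs on every word, and it is finitely ambiguous.

If $w$ is not well formed, then $W(w)\in\mathcal T(w)$ because of (a). If $w$ is well formed, then no transducer in (a) accepts, all liveness checks succeed, and $W(w)=W$. In that case $W\in\mathcal T(w)$ if and only if $w$ has a defect. By Lemma 2.5, $\mathcal S\not\subseteq\mathcal T$ if and only if the instance is positive. ∎
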